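# Application-Aware Benchmarking with Provable Expectation Value Fidelities under Correlated Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

The expectation value fidelity of a quantum circuit is the ratio of its noisy and ideal expectation values. Harris and Schuhmacher proposed predicting it from Clifford circuits of the same structure, without an accuracy guarantee. We give a protocol which estimates it to any chosen accuracy, for every circuit. The noise must be Pauli twirled and independent of the single-qubit gates, but may have unknown correlations across any distance in space and time. Suppose it consists of independent mechanisms of total rate $\Lambda$, each affecting at most $k$ locations. Then $(nL)^{O(k)}e^{4\Lambda}/\varepsilon^2$ shots of explicit Clifford circuits determine, to accuracy $\varepsilon$, the noisy expectation values of all $n$-qubit circuits with the same $L$ entangling layers. Ideal values follow at the cost of probabilistic error cancellation with perfectly known noise. The method extends to local stochastic noise with arbitrary correlations. In both cases the exponent in the benchmarking cost is optimal up to a constant factor.

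## I. Introduction

Clifford circuits are a natural tool for benchmarking noisy quantum hardware, since their ideal outputs are known at any size. The difficulty is to transfer what they reveal to a non-Clifford application. For an application circuit $\mathcal U$ and Pauli observable $O$, Harris and Schuhmacher [1] consider the expectation value fidelity

$$F_{\mathcal U,O}=\frac{\langle O\rangle^{\rm noisy}_{\mathcal U}}{\langle O\rangle^{\rm ideal}_{\mathcal U}} .\tag{1}$$

They construct Clifford circuits $\mathcal B$ with the structure of $\mathcal U$ and argue that $F_{\mathcal B,O}\approx F_{\mathcal U,O}$. Later work uses this relation to reduce the bias of error mitigation [2].

The relation can fail even when $\mathcal B$ and $\mathcal U$ suffer identical noise. Take $\mathcal U=R_{XX}(-\theta)R_{XX}(\theta)$ and $O=Z_1$, and let qubit 2 be fully depolarized with probability $r$ between the rotations. Then $F_{\mathcal U,O}=1-r\sin^2\theta$. In the circuits of Ref. [1] every two-qubit rotation is a Pauli operator, so this noise never reaches qubit 1 and $F_{\mathcal B,O}=1$.

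Several approaches offer guarantees. Clifford proxy circuits give the process infidelity of a circuit up to second-order terms [3], and accreditation bounds the error of its output distribution [4]. Neither determines (1). Strikis *et al.* [5] showed that a mitigation scheme which is exact on all Clifford circuits of a given layout is exact on all circuits of that layout, whatever the error correlations. There are exponentially many such Clifford circuits, and practical variants rely on guarantees averaged over the gates [6] or on truncated Pauli expansions [7]. Pauli noise can also be learned [8, 9] and then cancelled [10, 11], usually assuming that it is Markovian and stationary. Other schemes take an error sampler [12] or a noise model [13] as given.

The closest work is that of Zhang *et al.* [14], who fit a sparse Pauli–Lindblad model to Clifford circuits with the structure of the application. Their theorem assumes exact agreement on the whole Clifford family. Their layers have independent noise with preselected generators, and they list non-Markovian noise as future work. Such noise is also the subject of Refs. [15, 16]. We could not consult Ref. [15] in full and do not compare with it.

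Our aim is a guarantee that holds for finitely many shots, for every application, and under unknown correlations. There are two obstacles. Individual error rates cannot be identified, because of gauge freedom [9]. Also, a non-Clifford expectation value is a signed sum of exponentially many Clifford terms, so small errors in those terms could accumulate. We overcome both by describing each Clifford benchmark as a set of *defects*, any subset of which is again a benchmark. This gives an explicit and stable interpolation formula. The formula and the bounds derived from it are our contribution; Pauli paths, Möbius inversion and quasi-probability sampling are standard.

Section II constructs the benchmarking circuits and states the protocol. Section III proves its accuracy for two classes of correlated noise. Section IV shows that Clifford data cannot be turned into (1) by efficient classical processing alone, and that the exponents in our costs are optimal up to constant factors.

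## II. Generating benchmarking circuits

### A. Circuits, noise and paths

We consider circuits

$$\mathcal U=W_LG_LW_{L-1}\cdots G_1W_0$$

acting on $|0\rangle^{\otimes n}$. Each $W_t$ is a layer of arbitrary single-qubit gates, and each $G_t$ is a layer of disjoint CZ gates. All qubits are measured in the $Z$ basis and $O$ is a product of $Z$ operators; other Pauli observables are absorbed into $W_L$. We call $(G_1,\dots,G_L)$ the *skeleton*. Since CNOT and ECR equal CZ up to single-qubit gates, this covers the rigid compilation of Ref. [1].

A *node* is a preparation, a CZ gate, an idle qubit in some $G_t$, or a measurement. There are $V\le n(L+2)$ nodes. A *slot* is the position of a single-qubit gate, and joins two consecutive nodes on a wire.

A *fault* $E$ assigns a Pauli operator to the qubits of each node. It acts just after a preparation and just before any other node. Its weight $|E|$ is the number of nodes on which it is nontrivial. We write $\mathcal U_E$ for the circuit with $E$ inserted. The Paulis can be merged into the slots, so $\mathcal U_E$ has the same skeleton as $\mathcal U$.

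**Assumption.** In each shot, the device asked to run $\mathcal U$ runs $\mathcal U_E$. The fault $E$ is drawn afresh from a distribution $p$ which may depend on the skeleton but not on the single-qubit gates.

Randomized compiling produces noise of this form when the underlying errors do not depend on the single-qubit gates, even if they are coherent or have memory within a shot [4, 17, 18]. The assumption is a precise version of the similar-errors requirement of Ref. [1]. It is the assumption of Ref. [3] without independence between layers.

Give each node a Pauli *label*, ignoring phases, with labels in $\{I,Z\}$ at preparations and measurements. The Pauli *entering* a node is its label. The Pauli *leaving* it is the label conjugated by the node's gate, if it has one. A labelling $\gamma$ is a *path* if, at every slot, the factors leaving the earlier node and entering the later node are both $I$ or both different from $I$. We call the slot *empty* or *occupied* accordingly. Let $\chi_E(\gamma)=\pm1$ according to whether $E$ anticommutes with the label at an even or odd number of nodes.

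**Lemma 1.** (i) For every $\mathcal U$ and $O$ there are real numbers $f(\gamma)$ such that $\langle O\rangle^{\rm ideal}_{\mathcal U_E}=\sum_\gamma f(\gamma)\chi_E(\gamma)$ for all $E$, where the sum runs over paths.

(ii) For every path $\gamma$ there is a Clifford circuit $\mathcal B_\gamma$ on the skeleton, with an observable $O_\gamma$, whose expectation value under the fault $E$ is $\chi_E(\gamma)$.

*Proof.* (i) Expand in the Pauli basis between all operations. The initial state and $O$ contain only $I$ and $Z$. A CZ gate permutes Paulis up to sign. A single-qubit unitary fixes $I$ and preserves traceless operators. Hence only paths contribute, and $E$ multiplies the term of $\gamma$ by $\chi_E(\gamma)$.

(ii) In each occupied slot, place a Clifford gate taking the leaving factor to the entering factor. Let $O_\gamma$ be the product of the measurement labels. It propagates backwards along $\gamma$ to a product of $Z$ operators, up to a sign which a Pauli gate in an occupied slot can fix. ∎

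The noisy expectation value of $\mathcal B_\gamma$, which is also its fidelity, is therefore

$$\lambda(\gamma)=\sum_Ep(E)\chi_E(\gamma).$$

For a real function $h$ on paths, write $\langle h\rangle=\sum_\gamma f(\gamma)h(\gamma)$. Then $\langle O\rangle^{\rm ideal}_{\mathcal U}=\langle1\rangle$ and $\langle O\rangle^{\rm noisy}_{\mathcal U}=\langle\lambda\rangle$. Running $\mathcal U_E$ on the device gives $\langle\chi_E\lambda\rangle$.

The $\chi_E$ include all characters of the group of labellings, so they span all functions on paths. We may thus define

$$\|h\|=\min\Big\{\sum_E|a_E|\;:\;h=\sum_Ea_E\chi_E\text{ on all paths}\Big\}.$$

Since $\chi_E\chi_{E'}=\chi_{EE'}$ and $|\langle\chi_E\rangle|\le1$, we have

$$\|gh\|\le\|g\|\,\|h\|,\qquad\|\lambda\|\le1,\qquad|\langle h\rangle|\le\|h\|\ \text{ for every }\mathcal U,O.\tag{2}$$

An approximation in this norm is valid for all applications at once. The norm is also insensitive to gauge freedom, because it only involves values on paths.

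### B. Defects

Up to signs, CZ fixes products of $I$ and $Z$, and exchanges $XI\leftrightarrow XZ$, $YI\leftrightarrow YZ$, $XX\leftrightarrow YY$ and $XY\leftrightarrow YX$. Each node of a path therefore has one of three types.

| Type | Labels | Adjacent slots |
|---|---|---|
| plain | products of $I$ and $Z$ | no wire changes between empty and occupied |
| junction | $XI,YI,XZ,YZ$ and their mirror images, at a CZ | the wire carrying $X$ or $Y$ is occupied on both sides; the other wire is empty on exactly one side |
| twist | $XX,XY,YX,YY$ at a CZ; $X,Y$ at an idle node | all occupied |

A *gap* is a maximal run of empty slots on one wire. Each of its ends is a preparation, a measurement or a junction, and each junction ends exactly one gap. The *defects* of $\gamma$ are its twists, recorded with their labels, and its gaps, recorded with the labels of the junctions ending them. We write $\omega(\gamma)$ for the set of defects.

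**Lemma 2.** A path is determined by its defects, and every subset of $\omega(\gamma)$ is the defect set of a path.

*Proof.* The gaps determine the empty slots. The labels of junctions and twists are recorded, and a plain label is determined by the adjacent slots. This proves the first claim.

For the second, it suffices to delete one defect. To delete a twist, replace its label by $Z$ or $ZZ$. To delete a gap, replace the labels of the junctions ending it by $ZZ$, and replace $I$ by $Z$ on its wire at the other nodes adjacent to its slots. The slots of the gap become occupied and no other slot changes, so the result is a path.

Every relabelled node is now plain. The deleted gap was not adjacent to a twist or to a junction of another gap, because the only empty slot at a junction belongs to the gap it ends. All other defects are therefore unchanged, and no new one appears. ∎

Our benchmarking circuits are the $\mathcal B_\gamma$ with $\gamma$ in

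$$\Gamma_k=\{\gamma:\ |\omega(\gamma)|\le2k\}.$$

There are $n(L+1)(L+2)/2$ runs of slots, each with at most four choices of junction labels, and at most $2nL$ possible twists. Hence

$$N:=|\Gamma_k|\le\big[2n(L+2)^2\big]^{2k}.\tag{3}$$

Before twirling, each of these circuits is the bare skeleton with at most $8k$ nontrivial single-qubit gates.

### C. The protocol

A *probe* is a $\{0,1\}$-valued function on paths of one of two kinds:

- It tests whether a given node carries a given twist.
- It tests whether a given run of slots on one wire is empty. It may also require that the gap stops at one or both ends of this run, in a junction with a given label.

The indicator of any defect is a probe. Conversely, each probe is a sum of indicators of single defects, at most one of which is present in any path. We call that defect the *witness* of the probe.

Each probe tests whether the labels equal a fixed Pauli $\ell$ on some set of node–qubit pairs. It therefore equals the average of $\chi_E(\ell)\chi_E$ over all faults $E$ supported on that set.

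Let the dictionary $\mathcal D$ consist of all $\chi_E$ with $|E|\le k$ and all products of at most $2k$ probes. It has $(2nL)^{O(k)}$ elements. By the previous paragraph, each $d\in\mathcal D$ can be written as $d=\mathbb E[\sigma\chi_E]$, for a random sign $\sigma$ and fault $E$ which are easy to sample. In particular $\|d\|\le1$.

Given a number of shots $M$ and a tolerance $\eta$, the protocol is as follows.

1. For each $\gamma\in\Gamma_k$, run $\mathcal B_\gamma$ for $M$ shots. Let $\hat\lambda(\gamma)$ be the mean of $O_\gamma$, and set $\hat h=-\ln\hat\lambda$.
2. Solve the linear program
$$\text{minimize }\ s=\sum_{d\in\mathcal D}|\nu_d|\quad\text{subject to}\quad\Big|\sum_d\nu_d\,d(\gamma)-\hat h(\gamma)\Big|\le\eta\ \text{ for all }\gamma\in\Gamma_k,\tag{4}$$
and set $\nu=\sum_d\nu_d\,d$.
3. Given an application, repeat the following.
   - Draw $J$ from the Poisson distribution with mean $s$.
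   - Draw $d_1,\dots,d_J$ independently with probabilities $|\nu_d|/s$, and a pair $(\sigma_i,E_i)$ for each $d_i$.
   - Run $\mathcal U_{E_1\cdots E_J}$ once, obtaining the outcome $y=\pm1$ of $O$.
   - Record $Y=e^s\,y\prod_i\sigma_i\operatorname{sgn}\nu_{d_i}$.
4. Let $\hat b$ be the mean of $Y$, and $\hat a$ the mean outcome of unmodified runs of $\mathcal U$. Output $\hat F=\hat a/\hat b$.

Steps 1 and 2 depend only on the skeleton. Step 3 is probabilistic error cancellation [10, 11]. The protocol needs no ancillas, mid-circuit measurements or additional two-qubit gates.

## III. Benchmarking arbitrary circuits under correlated noise

### A. Problem statement

We say that the noise has *rates* $\mu$ if, on all paths,

$$-\ln\lambda=\sum_{E\ne I}\mu(E)(1-\chi_E).\tag{5}$$

Rates may be negative and need not be unique. They exist whenever $\lambda>0$, since $-\ln\lambda$ vanishes on the empty path. Let $\Lambda$ be a known upper bound on $\sum_E|\mu(E)|$, and define the tail

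$$\tau=\sum_{|E|>k}128^{|E|}\,|\mu(E)|.\tag{6}$$

An independent mechanism which causes the fault $E$ with probability $r<1/2$ contributes $-\frac12\ln(1-2r)\approx r$ to $\mu(E)$. For such noise $\Lambda$ can be taken close to the expected number of faults. If each mechanism affects at most $k$ nodes, then $\tau=0$, however far apart those nodes are. The models of Refs. [11, 14] are the case in which each mechanism stays within one layer.

Correlations between layers matter at first order. Suppose that, with probability $r$, one qubit suffers $Z$ at both of two idle nodes. The paths with labels $(Z,Z)$ and $(X,X)$ at these nodes have $\lambda=1$, while $(X,Z)$ and $(Z,X)$ have $\lambda=1-2r$. Every model with independent layers satisfies $\lambda_{ZZ}\lambda_{XX}=\lambda_{XZ}\lambda_{ZX}$. It therefore mispredicts one of these four log-fidelities by at least $-\frac12\ln(1-2r)$.

**Theorem 1.** Fix any skeleton, $k\ge1$ and $\varepsilon,\delta\in(0,1)$. Run the protocol with

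$$\eta=\frac{\varepsilon}{2\cdot4^kN},\qquad M=\Big\lceil8e^{4\Lambda}\eta^{-2}\ln\frac{2N}\delta\Big\rceil,$$

and put $\beta=e^{\varepsilon+\tau}-1$. With probability at least $1-\delta$ over step 1, the following hold simultaneously for every circuit $\mathcal U$ on the skeleton and every $O$:

(a) $\big|\langle e^{-\nu}\rangle-\langle O\rangle^{\rm noisy}_{\mathcal U}\big|\le\beta$;

(b) $|Y|=e^s\le e^{2\Lambda+\tau}$ and $\big|\mathbb EY-\langle O\rangle^{\rm ideal}_{\mathcal U}\big|\le\beta$.

Part (a) says that the Clifford data determine the noisy value of every application. If $\mathcal U$ can be simulated classically, this predicts its fidelity without running it.

Part (b) handles all other applications. Take $\lceil2e^{2s}\varepsilon^{-2}\ln(2/\delta)\rceil$ shots for each of $\hat a$ and $\hat b$, and put $\zeta=\varepsilon+\beta$. By Hoeffding's inequality, with overall probability at least $1-3\delta$, these estimates lie within $\varepsilon$ and $\zeta$ of the true noisy and ideal values $a$ and $b$. Since $\hat F-a/b=[\hat a-a+\hat F(b-\hat b)]/b$, we obtain

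$$|\hat F-F_{\mathcal U,O}|\le\frac{\varepsilon+|\hat F|\,\zeta}{|\hat b|-\zeta}\qquad\text{whenever }|\hat b|>\zeta.\tag{7}$$

For $\tau=0$ the error in (7) can be made arbitrarily small, provided the fidelity is defined. The overhead per application is then at most $e^{4\Lambda}$, the standard overhead of error cancellation with exactly known rates [11]. For $\tau>0$ the additional bias depends on (6) alone, with no factor of $n$ or $L$.

Our second result needs no independence at all. Noise is *local stochastic* with parameter $p_0$ if, for every set $S$ of nodes, all of $S$ is faulty with probability at most $p_0^{|S|}$. This is the class used in fault-tolerance theory [19], and it allows adversarial correlations.

For such noise we use a *linear version* of the protocol. In step 1 we set $\hat h=1-\hat\lambda$. In step 3 we draw $J$ with probability $(1-s)s^J$ and replace the factor $e^s$ by $1/(1-s)$. A similar series inversion appears in Ref. [12].

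**Theorem 2.** Let the noise be local stochastic with $p_0V\le\xi$, and let $c,\varepsilon,\delta\in(0,1)$. Choose $k\ge700\xi$ such that $(350\xi/k)^k\le c\varepsilon/4$. Run the linear version with

$$\eta=\frac{c\varepsilon}{8\cdot4^kN},\qquad M=\Big\lceil2\eta^{-2}\ln\frac{2N}\delta\Big\rceil.$$

With probability at least $1-\delta$, for every $\mathcal U$ on the skeleton and every $O$:

(a) $\big|\langle1-\nu\rangle-\langle O\rangle^{\rm noisy}_{\mathcal U}\big|\le\varepsilon$;

(b) if $\Pr[E\ne I]\le(1-c)/2$, then $|Y|\le2/c$ and $\big|\mathbb EY-\langle O\rangle^{\rm ideal}_{\mathcal U}\big|\le\varepsilon$.

For fixed $\xi$ and $c$, the benchmarking cost is $(nL)^{O(\log(1/\varepsilon)/\log\log(1/\varepsilon))}$ as $\varepsilon\to0$. It is polynomial in the circuit size at any fixed accuracy. A fidelity estimate follows as in (7).

### B. Interpolation from the benchmarking circuits

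For a defect set $\Delta$, let $\gamma_\Delta$ be its path and let $I_\Delta(\gamma)$ be the indicator that $\Delta\subseteq\omega(\gamma)$. By Lemma 2, Möbius inversion gives every function on paths a unique expansion

$$h=\sum_\Delta c_h(\Delta)I_\Delta,\qquad c_h(\Delta)=\sum_{\Delta'\subseteq\Delta}(-1)^{|\Delta\setminus\Delta'|}\,h(\gamma_{\Delta'}).\tag{8}$$

The *degree* of $h$ is the largest $|\Delta|$ with a nonzero coefficient. A product $I_\Delta I_{\Delta'}$ is either $I_{\Delta\cup\Delta'}$ or zero, so degree is subadditive under products. Let $\Pi h$ be the part of (8) with $|\Delta|\le2k$.

**Lemma 3.**

(i) $\Pi h=h$ on $\Gamma_k$, and $\|\Pi h\|\le4^kN\max_{\gamma\in\Gamma_k}|h(\gamma)|$.

(ii) $\Pi d=d$ for every $d\in\mathcal D$.

(iii) For every fault $E$, the function $\Pi\chi_E$ is a linear combination of elements of $\mathcal D$ whose coefficients have absolute sum at most $121^{|E|}$.

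*Proof.* (i) If $|\Delta|>2k$, then $I_\Delta$ vanishes on $\Gamma_k$. There are $N$ remaining terms. In each, $c_h(\Delta)$ is a signed sum of at most $4^k$ values of $h$ on $\Gamma_k$. Also $I_\Delta$ is a product of at most $2k$ probes, so $\|I_\Delta\|\le1$.

(ii) A probe has degree at most 1, so a product of at most $2k$ probes has degree at most $2k$.

Now let $\phi$ be a function of the label of one CZ node. Let $P_\ell$ be the probe testing for the label $\ell$, where $\ell$ is one of the 12 junction and twist labels. Let $D_i$ be the probe testing that wire $i$ is empty on both sides of the node. Checking each type of label gives

$$\begin{aligned}\phi={}&\phi(ZZ)+\sum_\ell[\phi(\ell)-\phi(ZZ)]P_\ell+[\phi(IZ)-\phi(ZZ)]D_1+[\phi(ZI)-\phi(ZZ)]D_2\\&+[\phi(II)-\phi(IZ)-\phi(ZI)+\phi(ZZ)]D_1D_2.\end{aligned}\tag{9}$$

A one-qubit node has a similar expansion, with at most three linear terms and no quadratic term. The function $\chi_E$ is a product of $|E|$ single-node functions, so its degree is at most $2|E|$.

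(iii) Multiply out the expansions (9) over the nodes of $E$. This writes $\chi_E$ as a combination of monomials in probes. Give a monomial with $u$ probes the weight $3^u$. For a $\pm1$-valued $\phi$, the weighted absolute sum of the coefficients in (9) is at most

$$1+14\cdot2\cdot3+4\cdot9=121.$$

The weighted sum for $\chi_E$ is therefore at most $121^{|E|}$. It remains to show that, for each such monomial $m$ with $u$ probes, $\Pi m$ is a signed sum of at most $3^u$ elements of $\mathcal D$.

Expand each probe of $m$ as a sum over its possible witnesses. On any path at most one term of the product survives. Hence $\Pi m$ equals $m$ times the indicator that the probes have at most $2k$ distinct witnesses.

Only probes for runs on the same wire can share a witness. Each node contributes at most one such probe per wire, and its run is adjacent to that node, so these probes are ordered in time. For each consecutive pair $i$, let $z_i$ be the indicator that all slots from the first run to the second are empty. When $m=1$, the pair shares a witness exactly when $z_i=1$. Because gaps are intervals, the number of distinct witnesses is $u-\sum_iz_i$. Thus

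$$\Pi m=m\sum_{A:\ u-|A|\le2k}\ \prod_{i\in A}z_i\prod_{i\notin A}(1-z_i).$$

Expanding gives at most $3^u$ terms $\pm m\prod_{i\in A'}z_i$, each with $A'\supseteq A$. Consider a chain of probes joined by the links in $A'$. If one of them requires a junction inside the combined run, the term vanishes. Otherwise the chain is a single probe for the combined run. Each nonzero term is therefore a product of $u-|A'|\le2k$ probes. ∎

The coefficients in (8) can have a large absolute sum, so sampling from that expansion directly would be costly. The linear program (4) finds a cheap representation instead.

**Lemma 4.** Let $h=\sum_{E\ne I}\mu(E)(1-\chi_E)$ with $\sum_E|\mu(E)|\le\Lambda$ and tail $\tau$. Suppose that $|\hat h-h|\le\eta$ on $\Gamma_k$. Then (4) is feasible, and any optimal solution satisfies

$$s\le2\Lambda+\tau,\qquad\|\nu-h\|\le\tau+2\cdot4^kN\eta.$$

*Proof.* By Lemma 3(ii),

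$$\Pi h=\sum_{E\neq I}\mu(E)-\sum_{0<|E|\le k}\mu(E)\chi_E-\sum_{|E|>k}\mu(E)\,\Pi\chi_E.$$

By Lemma 3(iii), this is a combination of elements of $\mathcal D$ with absolute coefficient sum at most $2\Lambda+\tau$. It agrees with $h$ on $\Gamma_k$, so it is feasible for (4). This bounds $s$. We also have

$$\|h-\Pi h\|\le\sum_{|E|>k}|\mu(E)|\,(1+121^{|E|})\le\tau.$$

Finally, $\nu-\Pi h=\Pi(\nu-h)$ by Lemma 3(ii), and $|\nu-h|\le2\eta$ on $\Gamma_k$. Lemma 3(i) gives $\|\nu-\Pi h\|\le2\cdot4^kN\eta$, and the triangle inequality completes the proof. ∎

### C. Accuracy of the protocol

*Proof of Theorem 1.* Let $h=-\ln\lambda$. By (5), $\lambda\ge e^{-2\Lambda}$ on every path. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$,

$$|\hat\lambda-\lambda|\le\tfrac12\eta\,e^{-2\Lambda}\le\tfrac12\eta\lambda\quad\text{on }\Gamma_k.$$

Since $|\ln(1+x)|\le2|x|$ for $|x|\le1/2$, it follows that $|\hat h-h|\le\eta$ on $\Gamma_k$. Lemma 4 now gives $s\le2\Lambda+\tau$ and $\|\nu-h\|\le\varepsilon+\tau$. Expanding the exponential and using (2),

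$$\|e^{\pm(\nu-h)}-1\|\le\beta.$$

Part (a) follows from (2) and the identity $e^{-\nu}-\lambda=\lambda(e^{h-\nu}-1)$.

For part (b), the inserted Paulis change only single-qubit gates, so they leave $p$ unchanged. Therefore

$$\mathbb EY=e^s\sum_{J\ge0}\frac{e^{-s}s^J}{J!}\,\big\langle(\nu/s)^J\lambda\big\rangle=\langle e^{\nu-h}\rangle .$$

By (2), this is within $\beta$ of $\langle1\rangle$. ∎

*Proof of Theorem 2.* Let $h=1-\lambda=\sum_Ep(E)(1-\chi_E)$. We apply Lemma 4 with $\mu=p$ and $\Lambda=\Pr[E\ne I]$. Local stochasticity gives $\Pr[|E|=j]\le\binom Vjp_0^j\le\xi^j/j!$. Using $j!\ge(j/e)^j$ and $128e<350$,

$$\tau\le\sum_{j>k}\Big(\frac{350\xi}{k}\Big)^j\le\Big(\frac{350\xi}k\Big)^k\le\frac{c\varepsilon}4.$$

By Hoeffding's inequality, $|\hat h-h|\le\eta$ on $\Gamma_k$ with probability at least $1-\delta$. Then $\|\nu-h\|\le c\varepsilon/2$, which proves (a).

Under the hypothesis of (b), $s\le1-c+\tau\le1-c/2$. Hence both $|Y|$ and $\|(1-\nu)^{-1}\|$ are at most $2/c$. Summing the geometric series gives $\mathbb EY=\langle(1-\nu)^{-1}\lambda\rangle$. Finally,

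$$(1-\nu)^{-1}\lambda-1=(1-\nu)^{-1}(\nu-h)$$

has norm at most $\varepsilon$. ∎

### D. Kicked-Ising circuits

The kicked-Ising circuits of Ref. [1] have three layers of $ZZ$ rotations per Trotter step, and each rotation uses two entangling gates. For $T$ steps we thus have $L=6T$. One set of benchmarking data at this depth serves all couplings, fields and site magnetizations.

Prior knowledge reduces the number of circuits. Suppose that every mechanism lies within one of $R$ known sets of at most $k$ nodes, as for crosstalk between nearby gates. Keep in $\mathcal D$ only the characters supported in a listed set. Keep only those defect sets whose members all lie on, or have a slot adjacent to, nodes of a single listed set.

This family of defect sets is closed under taking subsets, and by (9) it supports the expansion (8) of every retained character. The proof of Theorem 1 with $\tau=0$ therefore applies unchanged. At a single node there are $O(L^4)$ choices of defects, so $N\le R\cdot O(L^4)^k$. For local crosstalk, the number of circuits is then linear in the number of qubits.

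## IV. Limits of Clifford benchmarking

Unlike Ref. [1], our protocol runs the application itself in steps 3 and 4. Some non-Clifford resource is unavoidable.

**Proposition 3.** Suppose a polynomial-time classical algorithm, which may run Clifford circuits on the noisy skeleton, estimates $F_{\mathcal U,O}$ within $1/10$ with probability at least $2/3$. Suppose it does so for every application with ideal value 1, whenever the noise is a single known mechanism of weight one. Then $\mathsf{BQP}=\mathsf{BPP}$.

*Proof.* Take a circuit whose output qubit equals 1 with probability $P$, where either $P\ge0.9$ or $P\le0.1$. Add a qubit in state $|0\rangle$, and let $O$ be $Z$ on this qubit. Append two Hadamard gates on it, both controlled by the output qubit, with an idle layer between them. They cancel, so the ideal value is 1.

Let the only noise be a $Z$ fault on the new qubit in the idle layer, with probability $1/4$. Since $HZH=X$, this fault flips the result exactly when the control is 1. Thus $F_{\mathcal U,O}=1-P/2$, and an estimate within $1/10$ distinguishes the two cases. The noisy Clifford runs can be simulated classically in polynomial time [20], so the whole procedure is classical. ∎

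Next we bound the cost of the benchmarking stage from below. A *predictor* runs at most $M_0$ shots of arbitrary circuits on a skeleton. The circuits may be non-Clifford and adaptively chosen. It is then given a Clifford application with ideal value 1, and must output its fidelity within $\varepsilon$ with probability at least $2/3$. Its computing time is unlimited. Steps 1 and 2 of our protocol form a predictor, by part (a) of Theorems 1 and 2.

**Theorem 4.** Consider one qubit with $L\ge6$ idle layers, and suppose $K=\binom Lk\ge48$.

(a) If a predictor achieves $\varepsilon=1/20$ for all noise with $\tau=0$ and $\Lambda\le3$, then $M_0\ge K/112$.

(b) If a predictor achieves $\varepsilon=(4k)^{-k}/20$ for all local stochastic noise with $p_0V\le1/3$, then $M_0\ge K/L$.

For $L\ge k^2$ we have $K\ge L^{k/2}$, and in (b) we have $k=\Theta(\log(1/\varepsilon)/\log\log(1/\varepsilon))$. The exponents in Theorems 1 and 2 are therefore optimal up to constant factors. Taking $k=\lfloor L/2\rfloor$ in (a) shows that no efficient predictor can handle unrestricted correlations.

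*Proof.* We use a standard testing argument, in which a random path is planted in the noise.

*The two hypotheses.* Let $S$ range over the $k$-element sets of idle nodes, and let $\chi_S$ be the character of the fault which is $Z$ on $S$. Let $x$ be uniform in $\{\pm1\}^L$, and put

$$x^S=\prod_{t\in S}x_t,\qquad m(x)=\frac1K\sum_Sx^S .$$

Then $\mathbb E\,m^2=1/K$. Let $\gamma_x$ be the path with label $Z$ where $x_t=1$ and $X$ where $x_t=-1$, so that $\chi_S(\gamma_x)=x^S$. Define

$$w_0=\frac1K\sum_S(1-\chi_S),\qquad w_x=\frac1K\sum_S(1+x^S)(1-\chi_S).$$

We have $w_x(\gamma_x)=0$ and $w_0(\gamma_x)=1-m(x)$.

The *null* noise uses $w=w_0$ and the *planted* noise uses $w=w_x$. Both include an independent measurement flip with probability $\varrho$.

- For (a), take $\varrho=1/4$ and $\lambda=\frac12e^{-w}$ on nonempty paths. These are independent mechanisms of weight at most $k$ and total rate below 3.
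- For (b), take $\varrho=p_0=1/(4L)$, $\alpha=\frac12(4k)^{-k}$ and $\lambda=(1-2\varrho)(1-\alpha w)$ on nonempty paths. At most one set $S$ is faulty, each with probability at most $2\alpha/K$. Any $j$ given idle nodes, with $1\le j\le k$, are all faulty with probability at most $2\alpha(k/L)^j\le p_0^j$. So the noise is local stochastic, and $p_0V\le1/3$.

*One shot reveals little.* Fix any circuit, and let $y_0$ and $y_x$ be its mean outcomes under the two hypotheses. The relative entropy from the null to the planted outcome distribution is at most their $\chi^2$ divergence, $(y_x-y_0)^2/(1-y_x^2)$. We bound its average over $x$ by a number $\kappa$.

In case (b), orthogonality of the $x^S$ gives $\mathbb E(y_x-y_0)^2\le4\alpha^2/K$. Also $1-y_x^2\ge2\varrho$ and $\alpha\le1/8$. We may thus take $\kappa=L/(8K)$.

In case (a), put $u_x=K^{-1}\sum_Sx^S\chi_S$. Then

$$y_x-y_0=\tfrac12e^{-m(x)}\big\langle e^{-w_0}(e^{u_x}-1)\big\rangle+(e^{-m(x)}-1)\,y_0 .$$

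For $j\ge1$ we have $u_x^j=\sum_A\pi_j(A)\,x^A\chi_A$, where $\pi_j$ is the distribution of the symmetric difference of $j$ independent uniform sets $S$. It satisfies $\sum_A\pi_j(A)^2\le\max_A\pi_j(A)\le1/K$. Since $|\langle e^{-w_0}\chi_A\rangle|\le1$, the root mean square of $\langle e^{-w_0}u_x^j\rangle$ is at most $K^{-1/2}$.

Sum over $j$ and use $|m|\le1$, $|e^{-m}-1|\le(e-1)|m|$ and $|y_0|\le1/2$. This bounds the root mean square of $y_x-y_0$ by $(e^2-1)/(2\sqrt K)$. Since $1-y_x^2\ge3/4$, we may take $\kappa=14/K$.

Under the null hypothesis, the predictor's choices are independent of $x$. The chain rule therefore bounds the relative entropy between the two joint distributions of $x$ and the predictor's record by $M_0\kappa$. By Pinsker's inequality, their total variation distance is at most $\sqrt{M_0\kappa/2}$.

*A predictor distinguishes the hypotheses.* Give it the application $\mathcal B_{\gamma_x}$. Under planted noise the fidelity is $1-2\varrho$. Chebyshev's inequality gives $m(x)\le1/2$ with probability at least $11/12$. In that event the null fidelity is smaller by at least $\frac12(1-e^{-1/2})$ in case (a), and by at least $(1-2\varrho)\alpha/2$ in case (b). Each of these exceeds $2\varepsilon$.

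The output is therefore at least $1-2\varrho-\varepsilon$ with probability at least $2/3$ under planted noise, and with probability at most $1/3+1/12$ under null noise. The total variation distance is at least $1/4$, so $M_0\ge1/(8\kappa)$. ∎

## V. Conclusion

We have replaced the heuristic relation $F_{\mathcal B,O}\approx F_{\mathcal U,O}$ by the estimate (7), which holds for every application and allows unknown correlations in space and time. The key step is that Clifford benchmarks form a family of defect sets closed under deletion. Circuits with few defects then determine the effect of the noise on all circuits with the same skeleton.

The result has limitations. The polynomials have high degree and the constants, especially in Theorem 2, are large, so the stated shot counts are far above practical budgets and above those used in Ref. [1]. The bound $\Lambda$ and the smallness of $\tau$ are hypotheses which the protocol does not certify. Errors that depend on the single-qubit gates are not covered. Finally, Theorem 4 concerns data collected before the application is known, and leaves open whether a protocol tailored to a single application can be much cheaper.

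## VI. Code and data availability

This work is analytical. No code was run and no data were produced.
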